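\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rem}{\mathfrak{g}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Optimisation of the lowest Robin eigenvalue outside and inside a compact set]
{Optimisation of the lowest Robin eigenvalue outside and inside a compact set of any shape and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We maximise the lowest eigenvalue of the attractive Robin Laplacian on either side of a closed hypersurface, in every dimension, for every coupling and without convexity. In the exterior of a compact set, the ball is the maximiser when the ratio of volume to perimeter, the Cheeger constant or the lowest Dirichlet eigenvalue of the set is fixed. In the interior, the ball is the maximiser when the capacity is fixed; this family of inequalities contains the reverse spectral isoperimetric inequality. Both results come from one construction, which reflects the ground state across the boundary.
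\end{abstract}

\maketitle

\section{Introduction}

Among all bodies of a given volume, the ball has the least perimeter, the least electrostatic capacity and the lowest fundamental tone under Dirichlet boundary conditions (see~\cite{PS}). The last property survives when the boundary is only elastically supported. To state this, let $\Omega\subset\R^d$, $d\ge2$, be a non-empty bounded open set with smooth boundary~$\Sigma$, and put $\Omega^\ext:=\R^d\setminus\overline\Omega$. If $X$ is either $\Omega$ or $\Omega^\ext$ and $\alpha\in\R$, the spectrum of the Robin Laplacian in~$X$ starts at
\begin{equation}\label{Rayleigh}
 \lambda_1^\alpha(X):=\inf_{0\neq f\in W^{1,2}(X)}
 \frac{\displaystyle\int_X|\nabla f|^2+\alpha\int_\Sigma|f|^2}{\displaystyle\int_X|f|^2}\,.
\end{equation}
We write $\lambda_1^\infty(\Omega)$ for the lowest Dirichlet eigenvalue, $|\Omega|$ and $|\partial\Omega|$ for the volume and the perimeter, and $B_R$ for a ball of radius~$R$. For $\alpha>0$, Bossel~\cite{Bossel} and Daners~\cite{Daners} proved that the ball minimises $\lambda_1^\alpha(\Omega)$ at fixed volume.

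For negative~$\alpha$, Bareket~\cite{Bareket} conjectured that the ball is instead the maximiser. Freitas and Krej\v{c}i\v{r}\'ik~\cite{FK} disproved this by means of spherical shells. The conjecture does hold at weak coupling in the plane~\cite{FK}, where the exact threshold is now known~\cite{DSZ}, and at weak coupling for convex sets~\cite{GKP}. If the perimeter is fixed instead of the volume, the ball is the maximiser for all negative~$\alpha$. This \emph{reverse spectral isoperimetric inequality} was proved in the plane in~\cite{AFK}, for convex sets in~\cite{BFNT}, and very recently in general by Zhao~\cite{Zhao}.

The exterior problem was introduced by Krej\v{c}i\v{r}\'ik and Lotoreichik~\cite{KL1}. They proved that the disk maximises $\lambda_1^\alpha(\Omega^\ext)$ among convex planar sets of given area or perimeter. They also showed that both statements fail for disconnected sets, and fail for $d\geq3$ even among convex sets. In~\cite{KL2} they removed convexity in the plane, with a constraint involving the number of components. For $d\ge3$ they obtained an inequality for convex sets, under a constraint on the integral of a power of the mean curvature. Bundrock~\cite{Bundrock} showed that the ball remains a local maximiser at fixed volume. These results leave open whether there is a sharp bound that holds for all sets in all dimensions and involves no curvature.

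In this paper we show that there is one. Although neither the volume nor the perimeter is a suitable constraint, their ratio is. More strongly, one may fix the \emph{Cheeger constant}
\[
 h(\Omega):=\inf_{0\le f\in C_0^\infty(\Omega),\ f\neq0}\frac{\int_\Omega|\nabla f|}{\int_\Omega f}
 \ \le\ \frac{|\partial\Omega|}{|\Omega|}\,,
 \qquad h(B_R)=\frac dR\,.
\]

\begin{Theorem}\label{Thm.ext}
Let $d\ge2$, $R>0$ and $\gamma\in(0,\infty]$. For all negative~$\alpha$,
\begin{flalign}\label{result.ext}
 \fbox{$\alpha<0$} &&
 \max_\Omega\lambda_1^\alpha(\Omega^\ext)=\lambda_1^\alpha(B_R^\ext)\,, &&
\end{flalign}
where $\Omega$ runs over the smooth bounded open subsets of~$\R^d$ with connected exterior, subject to any one of the constraints
\[
 \textup{(a)}\ \ \frac{|\Omega|}{|\partial\Omega|}=\frac{|B_R|}{|\partial B_R|}\,,\qquad
 \textup{(b)}\ \ h(\Omega)=h(B_R)\,,\qquad
 \textup{(c)}\ \ \lambda_1^\gamma(\Omega)=\lambda_1^\gamma(B_R)\,.
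\]
\end{Theorem}

The set~$\Omega$ need not be convex or connected. For $d\ge3$, the number $\lambda_1^\alpha(\Omega^\ext)$ is negative precisely when $-\alpha$ exceeds a critical value $\sigma_0(\Omega^\ext)>0$, the lowest exterior Steklov eigenvalue (see~\cite{BGGLP,Xiong} for earlier bounds). The proof covers this threshold too.

\begin{Corollary}\label{Cor}
If $d\ge3$ and $\Omega$ is a smooth bounded open set with connected exterior, then
\[
 \sigma_0(\Omega^\ext)\le\frac{d-2}{d}\,h(\Omega)\le\frac{d-2}{d}\,\frac{|\partial\Omega|}{|\Omega|}\,.
\]
\end{Corollary}

The same method applies to bounded domains, where it leads to capacities. For $1\le q<d$, put
\[
 \capa_q(\Omega):=\inf\Big\{\int_{\R^d}|\nabla\varphi|^q:\
 \varphi\in C_0^\infty(\R^d),\ 0\le\varphi\le1,\ \varphi=1\text{ near }\overline\Omega\Big\}.
\]

\begin{Theorem}\label{Thm.int}
Let $d\ge2$ and $R>0$. Let $\capa$ denote $\capa_q$ with any $q\in[1,d)$ or, if $d=2$, the logarithmic capacity. For all negative~$\alpha$,
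\begin{flalign}\label{result.int}
 \fbox{$\alpha<0$} &&
 \max_{\capa(\Omega)=\capa(B_R)}\lambda_1^\alpha(\Omega)=\lambda_1^\alpha(B_R)\,, &&
\end{flalign}
where $\Omega$ runs over smooth bounded connected open subsets of~$\R^d$.
\end{Theorem}

Thus Bareket's statement becomes true for all domains and all couplings once the volume is replaced by the electrostatic capacity. Since $\capa_1(\Omega)\le|\partial\Omega|$, the case $q=1$ is a new proof, for smooth sets, of Zhao's theorem. To our knowledge, the other cases are new. In the plane, the logarithmic case is strictly stronger than the perimeter inequality of~\cite{AFK}. The ball is the only maximiser in both theorems, provided that the maximum is negative (Section~\ref{Sec.unique}).

The global inequalities in \cite{AFK,BFNT,Zhao,KL1,KL2} use test functions of a distance. We use no test function for the Robin problem. We take its ground state~$u$ and transfer $-\log u$ to the other side of~$\Sigma$ by a supremal convolution. The kernel is chosen so that the equation for~$u$ becomes an inequality in divergence form, which is an equality for the ball. This choice of kernel is the new point. Convolutions and two-point maximum principles of this kind are familiar from viscosity solutions~\cite{CIL} and from~\cite{AC}, and the contact argument resembles Cabr\'e's proof of the isoperimetric inequality~\cite{Cabre}. Bounding $h$ and $\lambda_1^\infty$ from below by vector fields is classical (see~\cite{Grieser}). The modulus of $\nabla\log u$, which serves as our radial variable, is used in a different way for the planar problem in~\cite{DSZ}.

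The paper is organised as follows. Section~\ref{Sec.pre} restates both problems as Steklov problems. Section~\ref{Sec.ball} treats the ball and constructs the kernel. The theorems are proved in Section~\ref{Sec.proof}. Section~\ref{Sec.end} contains the equality cases and further comments.

\section{The spectral problem on either side of the boundary}\label{Sec.pre}

We treat two cases in parallel:
\[
\begin{array}{llll}
 \text{the \emph{exterior case}:}\quad & X:=\Omega^\ext,\quad & Y:=\Omega,\quad & s:=1,\\
 \text{the \emph{interior case}:} & X:=\Omega, & Y:=\Omega^\ext, & s:=-1.
\end{array}
\]
The Robin problem is posed in~$X$, which is assumed to be connected. We denote by~$n$ the unit normal of~$\Sigma$ pointing into~$X$. Throughout, $k$ is a positive number; in the exterior case with $d\ge3$ we also allow $k=0$. Define
\begin{equation}\label{Steklov}
 \sigma_k(X):=\inf_f\frac{\displaystyle\int_X\big(|\nabla f|^2+k^2|f|^2\big)}{\displaystyle\int_\Sigma|f|^2}\,,
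\end{equation}
where $f$ runs over the functions in $C_0^\infty(\R^d)$ that do not vanish identically on~$\Sigma$.

\begin{Proposition}\label{Prop.Steklov}
\textup{(i)} The number $\sigma_k(X)$ is positive, and there is $u\in C^\infty(\overline X)$ with $0<u\le1$ on~$\overline X$ such that
\[
 \Delta u=k^2u\quad\text{in }X,\qquad \partial_nu=-\sigma_k(X)\,u\quad\text{on }\Sigma.
\]
\textup{(ii)} We have $\lambda_1^\alpha(X)<-k^2$ if and only if $-\alpha>\sigma_k(X)$. For $k>0$, we have $\lambda_1^\alpha(X)=-k^2$ if and only if $-\alpha=\sigma_k(X)$.

\noindent\textup{(iii)} In the interior case, $\sigma_k(\Omega)<k$.
\end{Proposition}

\begin{proof}
The completion with respect to the numerator of~\eqref{Steklov} is $W^{1,2}(X)$ if $k>0$, and it embeds into $L^{2d/(d-2)}(X)$ if $k=0$. In both cases the trace map into $L^2(\Sigma)$ is compact. Hence the infimum is positive and is attained at some $u\ge0$. Elliptic estimates show that $u$ is smooth up to the boundary and bounded. The strong maximum principle and Hopf's lemma give $u>0$ on~$\overline X$. This proves~(i).

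The first claim in~(ii) follows by comparing \eqref{Rayleigh} with~\eqref{Steklov}. Let $k>0$. If $-\alpha=\sigma_k(X)$, then $u$ realises the value $-k^2$ in~\eqref{Rayleigh}. If $0\le-\alpha<\sigma_k(X)$, then $\lambda_1^\alpha(X)+k^2\ge(1+\alpha/\sigma_k(X))k^2>0$, and for $\alpha>0$ we have $\lambda_1^\alpha(X)\ge0$. This proves~(ii).

For~(iii), take $f=e^{kx_1}$ on~$\overline\Omega$. The numerator in~\eqref{Steklov} equals $k\int_\Omega\partial_1(f^2)$, which is smaller than $k\int_\Sigma f^2$ by the divergence theorem.
\end{proof}

\section{The lowest eigenvalue for a ball and the radial reflection}\label{Sec.ball}

The relevant radial solutions of $\Delta\psi=k^2\psi$ are
\[
 \psi(r):=\int_1^\infty e^{-krt}(t^2-1)^{\frac{d-3}2}\,\der t
 \qquad\text{and}\qquad
 \psi(r):=\int_{-1}^1e^{krt}(1-t^2)^{\frac{d-3}2}\,\der t
\]
in the exterior and in the interior case, respectively. They are multiples of $r^{1-d/2}K_{d/2-1}(kr)$ and $r^{1-d/2}I_{d/2-1}(kr)$ \cite[Sec.~10.32]{DLMF}. For $k=0$ we take $\psi(r):=r^{2-d}$. Put
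\[
 b:=-s\,\psi'/\psi\,.
\]
Given $R>0$, we also set
\[
\begin{array}{llll}
 J_X:=(R,\infty),\quad & J_Y:=(0,R),\quad & p_*:=k\quad & \text{in the exterior case},\\
 J_X:=(0,R), & J_Y:=(R,\infty), & p_*:=0 & \text{in the interior case}.
\end{array}
\]

\begin{Proposition}\label{Prop.ball}
The function $b$ is real-analytic and $sb'<0$. It maps $(0,\infty)$ onto $(k,\infty)$ in the exterior case and onto $(0,k)$ in the interior case. Moreover,
\begin{equation}\label{Riccati}
 s\Big(b'(r)+\frac{d-1}r\,b(r)\Big)=b(r)^2-k^2,
 \qquad
 \int_{J_X}\frac{b(t)}{t^2\,|b'(t)|}\,\der t=\infty\,.
\end{equation}
If $\Omega=B_R$, then $\sigma_k(X)=b(R)$.
\end{Proposition}

\begin{proof}
For $k=0$ we have $b(r)=(d-2)/r$ and the claims about~$b$ are immediate. Let $k>0$. Consider the probability measure proportional to the integrand in the definition of~$\psi(r)$. Then $b(r)$ is the mean of $kt$, and $-sb'(r)$ is its variance, which is positive. As $r\to\infty$ the measure concentrates at $t=1$, so $b(r)\to k$. In the exterior case $\psi(0+)=\infty$, so $b(0+)=\infty$. In the interior case $b(0)=0<b'(0)$.

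The identity in~\eqref{Riccati} is the equation for~$\psi$. In the interior case the integrand in~\eqref{Riccati} behaves like $1/t$ at zero. In the exterior case the Schwarz inequality gives
\[
 \log^2\frac TR\le\int_R^T\frac{b}{t^2|b'|}\,\der t\,\int_R^T\frac{|b'|}b\,\der t
 \le\log\frac{b(R)}k\,\int_R^T\frac{b}{t^2|b'|}\,\der t\,,
\]
so the integral diverges again.

Finally, for $\Omega=B_R$ and any admissible~$k$, the function $\psi(|x|)$ is a positive Steklov eigenfunction with eigenvalue $b(R)$. It cannot be orthogonal to~$u$ on~$\Sigma$, whence $\sigma_k(X)=b(R)$.
\end{proof}

We now pair the radii on the two sides of the sphere~$\partial B_R$. Call a function $\zeta\in C^\infty(J_Y)$ \emph{admissible} if $\zeta>0$, $s\zeta'>0$, the quotient $\zeta/\zeta'$ is bounded near~$R$, and
\begin{itemize}
\item in the exterior case, $\zeta$ extends smoothly to zero with $\zeta(0)=0<\zeta'(0)$;
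\item in the interior case, $t\zeta'(t)/\zeta(t)\to1-d$ as $t\to\infty$.
\end{itemize}
The divergence of the radial field $\zeta(|y|)\,y/|y|$ is $\cD(|y|)$, where
\[
 \cD(t):=\zeta'(t)+\frac{d-1}t\,\zeta(t)\,.
\]
For admissible~$\zeta$, the function $\zeta/(t^2\zeta')$ is integrable at~$R$ and not integrable at the other end of~$J_Y$. In view of~\eqref{Riccati}, the relation
\begin{equation}\label{reflection}
 \int_R^\rho\frac{\zeta(t)}{t^2\,\zeta'(t)}\,\der t=\int_R^r\frac{b(t)}{t^2\,b'(t)}\,\der t
\end{equation}
therefore defines a decreasing diffeomorphism $r\mapsto\rho$ of $J_X$ onto~$J_Y$. For $k=0$ and $\zeta(t)=t$ it is the inversion $\rho=R^2/r$.

Put $\beta:=b(R)$. We use the slope $p=b(r)\in(p_*,\beta)$ as the independent variable and denote derivatives with respect to~$p$ by a dot. Thus $r$, $\rho$ and
\[
 z:=\zeta(\rho),\qquad \ell:=s\,(r-\rho)=|r-\rho|
\]
are smooth functions of~$p$, with $\dot z>0$ and $\dot\ell<0$. The function $\ell$ maps $(p_*,\beta)$ onto $(0,\infty)$. Our kernel $\Psi\colon[0,\infty)\to[0,\infty)$ is defined by
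\begin{equation}\label{kernel}
 \Psi(0):=0,\qquad\Psi'(\ell(p)):=p\,.
\end{equation}
It is concave and satisfies $p_*<\Psi'<\beta$ on $(0,\infty)$.

Let $\xi\in\R^d$ with $p:=|\xi|\in(p_*,\beta)$. Write $[a_1,a_2]$ for the symmetric matrix with eigenvalue $a_1$ on $\R\xi$ and eigenvalue $a_2$ on~$\xi^\perp$. Define $F(\xi):=z(p)\,\xi/p$ and
\begin{gather*}
 M:=s\Big[\frac1{\dot r},\frac pr\Big],\qquad
 M^*:=s\Big[\frac1{\dot\rho},\frac p\rho\Big],\qquad
 C:=\Big[\frac1{\dot\ell},\frac p\ell\Big],\qquad
 A:=\Big[\frac{\dot r}{\dot\rho},\frac r\rho\Big].
\end{gather*}
Here $M$ is the Hessian of $-\log\psi(|x|)$ at the point where its gradient is~$\xi$, and $C$ is the Hessian of $\Psi(|x|)$ at the point where its gradient is~$\xi$. The derivative $DF=[\dot z,z/p]$ is positive definite.

\begin{Proposition}\label{Prop.algebra}
With $\omega:=zr^2/(p\rho^2)>0$, we have
\begin{gather}
 MA=C(A-\Id)=M^*,\qquad \tr M=p^2-k^2,\qquad \tr(DF\,M^*)=s\,\cD(\rho),\label{algebra}\\
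 A\,DF\,A=\omega\,\Id\,.\label{isotropy}
\end{gather}
\end{Proposition}

\begin{proof}
The identities~\eqref{algebra} follow from the definitions, from~\eqref{Riccati}, and from $b'(r)=1/\dot r$ and $\zeta'(\rho)=\dot z/\dot\rho$. Differentiating~\eqref{reflection} gives $z\dot\rho^2/(\rho^2\dot z)=p\,\dot r^2/r^2$. This says that the two eigenvalues of $A\,DF\,A$ coincide, which is~\eqref{isotropy}.
\end{proof}

The relation~\eqref{reflection} was chosen in order to have~\eqref{isotropy}. Because of this identity, only the Laplacian of $\log u$ will enter the estimates.

\section{Proof of Theorems~\ref{Thm.ext} and~\ref{Thm.int}}\label{Sec.proof}

\subsection{Reflection of the ground state}

The following statement is the core of the paper. Suppose that $X$ has the same value of~$\sigma_k$ as the corresponding side of~$\partial B_R$. Then every admissible radial field can be transplanted to~$Y$, with a one-sided bound on its divergence.

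\begin{Proposition}\label{Prop.field}
Suppose that $\sigma_k(X)=b(R)$ and let $\zeta$ be admissible. Then there are a measurable function $\varrho$ on~$Y$, a measurable vector field $Z$ with $|Z|=\zeta(\varrho)$, and a measurable function $\rem\ge0$ such that
\begin{equation}\label{main}
 -\int_YZ\cdot\nabla f\ \ge\ \int_Y\big(s\,\cD(\varrho)+\rem\big)f
\end{equation}
for every Lipschitz function $f\ge0$ with compact support in~$Y$. The function $\varrho$ takes values in $[0,R)$ in the exterior case and in $(R,\infty)$ in the interior case. On compact subsets of~$Y$ it is bounded and stays away from~$R$. In the interior case,
\begin{equation}\label{far}
 \varrho(y)=|y|+O(1),\qquad \frac{Z(y)}{|Z(y)|}=-\frac y{|y|}+O(|y|^{-1})\qquad\text{as }|y|\to\infty\,.
\end{equation}
\end{Proposition}

\begin{proof}
Let $u$ be as in Proposition~\ref{Prop.Steklov} and put $v:=-\log u\ge0$. Then
\[
 \Delta v=|\nabla v|^2-k^2\quad\text{in }X,\qquad\partial_nv=\beta\quad\text{on }\Sigma.
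\]
For $\eps\in[0,1)$, put $v_\eps:=(1-\eps)v$. This function satisfies
\begin{equation}\label{sub}
 \Delta v_\eps-|\nabla v_\eps|^2+k^2=\eps(1-\eps)|\nabla v|^2+\eps k^2\ge0\,.
\end{equation}
With the kernel~\eqref{kernel}, define
\begin{equation}\label{convolution}
 W_\eps(y):=\sup_{x\in\overline X}\big\{v_\eps(x)-\Psi(|x-y|)\big\},\qquad y\in Y.
\end{equation}
The parameter $\eps$ only serves to make the supremum attained in the exterior case.

\smallskip
\emph{Step 1: the maximisers.}
In the interior case $\overline X$ is compact, so $W_\eps$ is finite and the supremum is attained.

Consider the exterior case, and choose $T_0$ with $\overline\Omega\subset\{|x|<T_0\}$. For a small $c>0$ and every $T>T_0$, the maximum principle gives $u(x)\ge c\,(\psi(|x|)-\psi(T))$ on $\{T_0\le|x|\le T\}$. Letting $T\to\infty$, we get $v(x)\le-\log\psi(|x|)+\mathrm{const}$ for $|x|\ge T_0$. On the other hand, $r=\ell+\rho<\ell+R$ implies $\Psi'(t)\ge b(R+t)$, so
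\[
 \Psi(t)\ge\log\psi(R)-\log\psi(R+t)\xrightarrow[t\to\infty]{}\infty\,.
\]
Since $\log\psi$ is Lipschitz on $[R,\infty)$, the difference $v(x)-\Psi(|x-y|)$ is bounded from above on $\overline X\times Y$. Hence $W_\eps$ is finite for all $\eps\in[0,1)$. For each $\eps>0$ the supremum is attained, and the maximisers lie in a bounded set independent of~$y$.

Now, in either case, fix an open set $U$ with compact closure in~$Y$. Put $\delta:=\dist(U,X)>0$ and $p_1:=\Psi'(\delta)<\beta$. In Steps 1--3 we assume that $\eps>0$ and $(1-\eps)\beta>p_1$. If $y\in U$ had a maximiser $x\in\Sigma$, differentiation along~$n$ would give
\[
 (1-\eps)\beta=\partial_nv_\eps(x)\le\Psi'(|x-y|)\le p_1\,,
\]
which is false. So all maximisers for $y\in U$ lie in the open set~$X$.

The functions $y\mapsto-\Psi(|x-y|)$ with $x\in\overline X$ are $\beta$-Lipschitz. Since $\Psi$ is concave, their Hessians on~$U$ are bounded from below by $-(\beta/\delta)\Id$. Therefore $W_\eps$ is $\beta$-Lipschitz, and $W_\eps+\beta|y|^2/(2\delta)$ is locally convex in~$U$. By Alexandrov's theorem \cite[Sec.~6.4]{EG}, $W_\eps$ has a second-order Taylor expansion at almost every point. Its Hessian $D^2W_\eps$ in this sense is the density of the absolutely continuous part of the distributional Hessian.

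\smallskip
\emph{Step 2: the pointwise inequality.}
Let $y\in U$ be such a point and let $x$ be a maximiser. The function
\[
 (x',y')\mapsto W_\eps(y')-v_\eps(x')+\Psi(|x'-y'|)
\]
is non-negative and vanishes at $(x,y)$. The first-order conditions are
\begin{equation}\label{first}
 \xi:=\nabla W_\eps(y)=\nabla v_\eps(x)=\Psi'(|x-y|)\,\frac{x-y}{|x-y|}\,.
\end{equation}
In particular $p:=|\xi|\in(p_*,p_1]$ and $x=y+\ell(p)\,\xi/p$.

Evaluate the matrices of Section~\ref{Sec.ball} at~$\xi$, and put $S:=D^2v_\eps(x)$ and $E:=S-M$. The second-order condition along $(x+T\eta,y+\eta)$, $\eta\in\R^d$, shows that
\[
 D^2W_\eps(y)\ge T^\top S\,T-(T-\Id)^\top C\,(T-\Id)
\]
for every matrix~$T$. Write $T=A+\Theta$. By~\eqref{algebra},
\[
 AMA-(A-\Id)C(A-\Id)=M^*,\qquad SA-C(A-\Id)=EA\,.
\]
Consequently,
\[
 D^2W_\eps(y)\ge M^*+AEA+\Theta^\top EA+AE\,\Theta+\Theta^\top(S-C)\,\Theta\,.
\]
We choose $\Theta:=EA/\Lambda$, where $\Lambda:=1+\|S-C\|$ and $\|\cdot\|$ is the operator norm. This gives
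\[
 D^2W_\eps(y)\ge M^*+A\big(E+\Lambda^{-1}E^2\big)A\,.
\]
Multiply by the positive definite matrix $DF(\xi)$ and take the trace. By \eqref{algebra} and~\eqref{isotropy},
\[
 \tr\big(DF(\xi)\,D^2W_\eps(y)\big)\ge s\,\cD(\rho(p))+\omega\tr E+\omega\Lambda^{-1}\tr E^2 .
\]
Here $\tr E=\Delta v_\eps(x)-p^2+k^2\ge0$, by \eqref{sub} and~\eqref{first}. We arrive at
\begin{equation}\label{pointwise}
 \tr\big(DF(\xi)\,D^2W_\eps(y)\big)\ge s\,\cD(\rho(|\xi|))+\Gamma\big(\xi,D^2v_\eps(x)\big),
\end{equation}
where
\[
 \Gamma(\xi,S):=\omega\,\frac{\tr\,(S-M)^2}{1+\|S-C\|}\,.
\]
The function $\Gamma$ is continuous and non-negative, and it vanishes only if $S=M(\xi)$.

\smallskip
\emph{Step 3: the distributional inequality.}
The maximisers lie in a bounded set. So, by~\eqref{first}, $|\nabla W_\eps|$ belongs almost everywhere in~$U$ to a compact interval contained in $(p_*,\beta)$. For this step only, we modify $z$ outside a neighbourhood of that interval, so that it becomes smooth and non-decreasing on $[0,\infty)$ and vanishes near zero. Then $F$ is smooth on~$\R^d$ and $DF\ge0$.

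Let $f\ge0$ be Lipschitz with compact support in~$U$, and let $W^\tau$ be the standard mollifications of~$W_\eps$. For small~$\tau$,
\[
 -\int F(\nabla W^\tau)\cdot\nabla f=\int\tr\big(DF(\nabla W^\tau)\,D^2W^\tau\big)f\,.
\]
On the support of~$f$ we have $|\nabla W^\tau|\le\beta$ and $D^2W^\tau\ge-(\beta/\delta)\Id$. Hence the integrand on the right is bounded from below, uniformly in~$\tau$. As $\tau\to0$, we have $\nabla W^\tau\to\nabla W_\eps$ and $D^2W^\tau\to D^2W_\eps$ almost everywhere. Fatou's lemma and~\eqref{pointwise} yield
\begin{equation}\label{main.eps}
 -\int F(\nabla W_\eps)\cdot\nabla f\ge
 \int\Big(s\,\cD\big(\rho(|\nabla W_\eps|)\big)+\Gamma\big(\nabla W_\eps,D^2v_\eps(x_\eps)\big)\Big)f\,,
\end{equation}
where $x_\eps(y):=y+\ell(|\nabla W_\eps|)\,\nabla W_\eps/|\nabla W_\eps|$ is the maximiser.

\smallskip
\emph{Step 4: the limit.}
Let $\eps\downarrow0$ along a sequence. Since $v\ge0$, the functions $W_\eps$ increase to $W:=W_0$. They are uniformly semiconvex in~$U$, so $\nabla W_\eps\to\nabla W$ almost everywhere. Thus $p_*\le|\nabla W|\le p_1$ almost everywhere in~$U$.

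In the interior case $|x_\eps(y)-y|$ is bounded on~$U$ uniformly in~$\eps$, so $|\nabla W|$ stays away from~$p_*$. In the exterior case we extend $\rho$, $z$ and~$F$ continuously by zero to $|\xi|=p_*$, and we note that $\cD$ is continuous on $[0,R)$. In both cases we put
\[
 \varrho:=\rho(|\nabla W|),\qquad Z:=F(\nabla W)\,.
\]

At almost every $y$ with $Z(y)\ne0$, that is, with $|\nabla W(y)|>p_*$, the points $x_\eps(y)$ converge to some $x(y)\in\overline X$, and
\begin{equation}\label{contact}
 \nabla v(x(y))=\nabla W(y),\qquad
 y=x(y)-\ell(|\nabla W(y)|)\,\frac{\nabla W(y)}{|\nabla W(y)|}\,.
\end{equation}
Since $|\nabla v|\ge\beta$ on~$\Sigma$, we have $x(y)\in X$. Define
\begin{equation}\label{remainder}
 \rem(y):=\Gamma\big(\nabla v(x(y)),D^2v(x(y))\big)\ \text{ if }Z(y)\ne0,\qquad \rem(y):=0\ \text{ otherwise}.
\end{equation}
None of $\varrho$, $Z$, $\rem$ depends on~$U$. We pass to the limit in~\eqref{main.eps}, using Fatou's lemma for the term with~$\Gamma$ and bounded convergence for the others. This gives~\eqref{main}.

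Finally, in the interior case $x(y)$ is bounded, $Z(y)$ has the direction of $x(y)-y$, and $\varrho(y)=|x(y)-y|+r$ with $0<r<R$. This proves~\eqref{far}.
\end{proof}

\subsection{The exterior problem}\label{Sec.proof.ext}

Denote the radius in Theorem~\ref{Thm.ext} by~$R_0$. We claim that each of the constraints (a), (b), (c) implies
\begin{equation}\label{goal}
 \sigma_k(X)\le b(R_0)
\end{equation}
for all admissible~$k$. This suffices. Indeed, if $\lambda_1^\alpha(B_{R_0}^\ext)=0$, there is nothing to prove, because $\lambda_1^\alpha(\Omega^\ext)\le0$. If $\lambda_1^\alpha(B_{R_0}^\ext)=-k^2<0$, then $-\alpha=b(R_0)$, and Proposition~\ref{Prop.Steklov}\,(ii) turns~\eqref{goal} into $\lambda_1^\alpha(\Omega^\ext)\le-k^2$. For $k=0$, the inequality~\eqref{goal} under~(b) is Corollary~\ref{Cor}.

Suppose that $\sigma_k(X)\ge b(R_0)$. By Proposition~\ref{Prop.ball}, $\sigma_k(X)=b(R)$ for some $R\le R_0$. We have to show that $R\ge R_0$.

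\smallskip
\emph{Constraints \textup{(a)} and \textup{(b)}.}
Take $\zeta(t):=t$, so that $\cD=d$. Proposition~\ref{Prop.field} gives
\begin{equation}\label{Cheeger}
 R\int_\Omega|\nabla f|-d\int_\Omega f\ \ge\ \int_\Omega(R-\varrho)\,|\nabla f|+\int_\Omega\rem f\ \ge0
\end{equation}
for all non-negative $f\in C_0^\infty(\Omega)$. Hence $h(\Omega)\ge d/R$. Under either constraint $h(\Omega)\le d/R_0$, so $R\ge R_0$.

\smallskip
\emph{Constraint \textup{(c)}.}
Put $\mu:=\lambda_1^\gamma(B_R)$. The corresponding eigenfunction is $\phi(|y|)$, where
\[
 \phi(t)=\prod_{m\ge1}\big(1-\mu t^2/j_m^2\big)
\]
and $j_m$ are the positive zeros of $J_{d/2-1}$ \cite[Sec.~10.21]{DLMF}. The function
\[
 \zeta(t):=-\frac{\phi'(t)}{\phi(t)}=\sum_{m\ge1}\frac{2\mu t}{j_m^2-\mu t^2}
\]
is admissible, because $\zeta(t)/t$ is positive and increasing on $(0,R)$. It satisfies $\zeta<\gamma$ and $\cD=\mu+\zeta^2$.

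Let $g\ge0$ be an eigenfunction for $\lambda_1^\gamma(\Omega)$ with $\int_\Omega g^2=1$. If $\gamma<\infty$, we insert $f=g^2\chi_\tau$ into~\eqref{main}, where $\chi_\tau:=\min\{1,(\dist(\cdot,\Sigma)/\tau-1)_+\}$. Since $2\zeta g|\nabla g|\le|\nabla g|^2+\zeta^2g^2$, we get
\[
 \int_\Omega(\mu+\rem)\,g^2\chi_\tau\le\int_\Omega|\nabla g|^2\chi_\tau+\gamma\int_\Omega g^2|\nabla\chi_\tau|\,.
\]
The last integral tends to $\int_\Sigma g^2$ as $\tau\to0$. If $\gamma=\infty$, we use $f=(g-\tau)_+^2$ instead. In both cases the limit $\tau\to0$ gives
\begin{equation}\label{Dirichlet}
 \lambda_1^\gamma(\Omega)\ge\lambda_1^\gamma(B_R)+\int_\Omega\rem\,g^2 .
\end{equation}
By scaling, $\lambda_1^\gamma(B_R)$ is strictly decreasing in~$R$. So (c) implies $R\ge R_0$. This proves Theorem~\ref{Thm.ext} and Corollary~\ref{Cor}. \hfill\qed

\subsection{The interior problem}\label{Sec.proof.int}

Denote the radius in Theorem~\ref{Thm.int} by~$R_0$. As above, it is enough to prove~\eqref{goal} for all $k>0$. Suppose that $\sigma_k(\Omega)\ge b(R_0)$. By Propositions \ref{Prop.Steklov}\,(iii) and~\ref{Prop.ball}, $\sigma_k(\Omega)=b(R)$ for some $R\ge R_0$. We shall show that $\capa(\Omega)\ge\capa(B_R)$, which forces $R=R_0$.

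The logarithmic capacity is treated as the case $q=d=2$. For $q>1$, let
\[
 V(t):=1-\Big(\frac Rt\Big)^{\frac{d-q}{q-1}}\ \text{ if }q<d,\qquad
 V(t):=\log\frac tR\ \text{ if }q=d=2,
\]
and put $\zeta:=(V'/V)^{q-1}$. Since $t^{d-1}V'(t)^{q-1}$ is constant,
\[
 \frac{t\,\zeta'}\zeta=1-d-(q-1)\frac{tV'}V\,,\qquad \cD=-(q-1)\,\zeta^{q/(q-1)} .
\]
For $q=1$, put $\zeta(t):=(R/t)^{d-1}$, so that $\zeta\le1$ and $\cD=0$. In all cases $\zeta$ is admissible and, by Young's inequality,
\[
 \zeta(\varrho)\,|\nabla(g^q)|+\cD(\varrho)\,g^q\le|\nabla g|^q
\]
for every locally Lipschitz $g\ge0$.

Assume that $g$ vanishes near~$\Sigma$. We insert $f=g^q\chi_T$ into~\eqref{main}, where now $\chi_T(y):=\min\{1,(T+1-|y|)_+\}$ and $T$ is large. With $\mathcal A_T:=\{T<|y|<T+1\}$, and using~\eqref{far}, we obtain
\begin{equation}\label{flux}
 \int_Y\big(|\nabla g|^q-\rem\,g^q\big)\chi_T
 \ge-\int_{\mathcal A_T}g^q\,Z\cdot\frac y{|y|}
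 =\big(1+O(T^{-1})\big)\,\zeta(T)\int_{\mathcal A_T}g^q .
\end{equation}

\smallskip
\emph{The case $1\le q<d$.}
Take $g=1-\varphi$, with $\varphi$ as in the definition of $\capa_q(\Omega)$. As $T\to\infty$, the right-hand side of~\eqref{flux} tends to
\[
 |\partial B_1|\,\Big(\frac{d-q}{q-1}\Big)^{q-1}R^{d-q}=\capa_q(B_R)\,,
\]
where the middle factor is read as~$1$ for $q=1$. Hence
\begin{equation}\label{capacity}
 \int_{\R^d}|\nabla\varphi|^q\ge\capa_q(B_R)+\int_Y\rem\,(1-\varphi)^q ,
\end{equation}
and so $\capa_q(\Omega)\ge\capa_q(B_R)$.

\smallskip
\emph{The logarithmic case.}
Let $c$ be the logarithmic capacity of~$\overline\Omega$. Let $G$ be the Green function of the unbounded component of~$Y$ with pole at infinity, extended by zero. Then
\[
 G(y)=\log\frac{|y|}c+O(|y|^{-1}),\qquad \nabla G(y)=\frac y{|y|^2}+O(|y|^{-2})\,.
\]
We use~\eqref{flux} with $g=(G-\tau)_+$ and let $\tau\to0$. As $T\to\infty$, Green's formula gives
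\[
 \int_Y|\nabla G|^2\chi_T=-\int_YG\,\nabla G\cdot\nabla\chi_T=2\pi\log\frac Tc+o(1)\,.
\]
The right-hand side of~\eqref{flux} equals
\[
 2\pi\,\frac{\log^2(T/c)}{\log(T/R)}+o(1)=2\pi\log\frac Tc-2\pi\log\frac cR+o(1)\,.
\]
Therefore
\begin{equation}\label{logarithmic}
 2\pi\log\frac cR\ge\int_Y\rem\,G^2\ge0\,.
\end{equation}
The logarithmic capacity of~$B_R$ is~$R$, so the proof of Theorem~\ref{Thm.int} is complete. \hfill\qed

\section{Conclusions}\label{Sec.end}

\subsection{Uniqueness of the optimiser}\label{Sec.unique}

\begin{Theorem}\label{Thm.unique}
Balls are the only maximisers in Theorem~\ref{Thm.int}. The same is true in Theorem~\ref{Thm.ext} whenever $\lambda_1^\alpha(B_R^\ext)<0$. If $\Omega$ is not a ball, the first inequality in Corollary~\ref{Cor} is strict.
\end{Theorem}

\begin{proof}
Assume that $\Omega$ is not a ball. We first show that, in Proposition~\ref{Prop.field},
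\begin{equation}\label{positive}
 \rem>0\quad\text{almost everywhere on }\{Z\ne0\}\,.
\end{equation}
Put $O:=\{x\in X:p_*<|\nabla v(x)|<\beta\}$ and $\mathcal N:=\{x\in O:D^2v(x)=M(\nabla v(x))\}$.

Suppose that $\mathcal N$ has positive measure. Since $v$ and $p\mapsto r(p)$ are real-analytic, $\mathcal N$ then contains a component of~$O$. The derivative of $\xi\mapsto s\,r(|\xi|)\,\xi/|\xi|$ is $M(\xi)^{-1}$. Hence
\[
 x\mapsto x-s\,r(|\nabla v(x)|)\,\frac{\nabla v(x)}{|\nabla v(x)|}
\]
is constant on that component, and after a translation we may assume that it is zero. This means that $\nabla v=-\nabla\log\psi(|x|)$ there. By analyticity, $u$ is a multiple of $\psi(|x|)$ throughout~$X$. In the exterior case this implies $0\in\Omega$, because $u$ is bounded. The boundary condition becomes
\[
 s\,b(|x|)\,\frac x{|x|}\cdot n(x)=b(R),\qquad x\in\Sigma\,.
\]
Thus $b(|x|)\ge b(R)$ on~$\Sigma$. Equality holds at a point of~$\Sigma$ nearest to the origin in the exterior case, and at a farthest point in the interior case. In both cases $b(|x|)$ attains its maximum over~$\Sigma$ at that point. So $|x|=R$ on~$\Sigma$ and $\Omega$ is a ball, a contradiction.

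Hence $\mathcal N$ is a null set. By \eqref{contact} and~\eqref{remainder}, almost every point of $\{Z\ne0,\ \rem=0\}$ lies in the image of~$\mathcal N$ under the map $x\mapsto x-\ell(|\nabla v|)\nabla v/|\nabla v|$, which is smooth on~$O$. This image is a null set, and \eqref{positive} follows.

Equality in any of the three statements means equality in~\eqref{goal}, so that $R=R_0$ in Sections \ref{Sec.proof.ext} and~\ref{Sec.proof.int}. We show that this is impossible.

In the exterior case $\cD>0$, so by~\eqref{main} the field $Z$ cannot vanish almost everywhere on a component of~$\Omega$. By~\eqref{positive}, neither can~$\rem$. Since $g>0$ on some component, \eqref{Dirichlet} contradicts~(c). Under (a) or~(b) we would have $h(\Omega)=d/R$. Take a minimising sequence $f_j$ for $h(\Omega)$ with $\int f_j=1$. By compactness in $BV$, a subsequence converges in $L^1$ and almost everywhere to some $f\ge0$ with $\int f=1$. Both integrals on the right of~\eqref{Cheeger} tend to zero. The first shows that $f$ is locally constant in~$\Omega$, since $\varrho$ stays away from~$R$ on compact sets. The second then shows that $\rem=0$ almost everywhere on a component where $f>0$, a contradiction.

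In the interior case $Z\ne0$, so $\rem>0$ almost everywhere in~$Y$. Hence \eqref{logarithmic} gives $c>R$. If $\capa_q(\Omega)=\capa_q(B_R)$, then by~\eqref{capacity} a minimising sequence $\varphi_j$ has a subsequence tending to~$1$ almost everywhere in~$Y$. This is impossible, because $|Y|=\infty$ and the sequence is bounded in $L^{dq/(d-q)}(\R^d)$ by the Sobolev inequality.
\end{proof}

\subsection{Prescribed volume and perimeter}

Theorem~\ref{Thm.ext} explains the counterexample of two disks in~\cite[Sec.~5.1]{KL1}: unions of equal balls are asymptotically extremal. For every positive integer~$m$,
\begin{flalign*}
 \fbox{$\alpha<0$} &&
 \sup\big\{\lambda_1^\alpha(\Omega^\ext):\ |\Omega|=m|B_R|,\ |\partial\Omega|=m|\partial B_R|\big\}
 =\lambda_1^\alpha(B_R^\ext)\,. &&
\end{flalign*}
The upper bound is case~(a). For the lower bound, take $m$ balls of radius~$R$ at mutual distances at least~$L$. Choose a partition of unity $\sum_{i=0}^m\chi_i^2=1$ such that $\sum_i|\nabla\chi_i|^2=O(L^{-2})$ and each $\chi_i$, $i\ge1$, equals one near the $i$-th ball. The IMS localisation formula gives $\lambda_1^\alpha(\Omega^\ext)\ge\lambda_1^\alpha(B_R^\ext)-O(L^{-2})$. By Theorem~\ref{Thm.unique}, a negative supremum is not attained when $m\ge2$.

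\subsection{Connectedness}

The connectedness of~$X$ is not needed for the inequalities. In the exterior case, apply Proposition~\ref{Prop.field} to the unbounded component of~$\Om{}^\ext$ and restrict the field to~$\Omega$. In the interior case, apply Theorem~\ref{Thm.int} to any component and use the monotonicity of capacity.

\subsection{Comparison with earlier bounds}

For convex~$\Omega$, case~(a) can also be obtained with the parallel coordinates of~\cite{KL1,KL2}. Indeed, the Alexandrov--Fenchel inequalities bound the area of the outer parallel surface at distance~$t$ by $|\partial\Omega|\,(1+t/R)^{d-1}$, where $R=d|\Omega|/|\partial\Omega|$. No such bound holds for general sets. Adding many tiny distant balls makes the parallel surfaces arbitrarily large, while the volume and the perimeter hardly change. For simply connected planar sets, the area and perimeter bounds of~\cite{KL2} are stronger than (a) and~(b). The content of Theorem~\ref{Thm.ext} is that a sharp bound survives in every dimension and for every shape.

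In Theorem~\ref{Thm.int}, the bound improves as the radius decreases. A connected planar set has logarithmic capacity at most $|\partial\Omega|/(2\pi)$, with equality only for the disk~\cite{PS}. So the logarithmic case improves on~\cite{AFK} for every other domain. For $d=3$, the Newtonian case is not a consequence of the perimeter inequality. For spheroids flattening to a disk of radius~$a$, the radius of the ball of equal capacity tends to $2a/\pi$, while that of the ball of equal perimeter tends to $a/\sqrt2>2a/\pi$.

\subsection{Strong coupling}

Let $H$ be the sum of the principal curvatures of~$\Sigma$, taken positive for balls. By~\cite{KP}, as $\alpha\to-\infty$,
\[
 \lambda_1^\alpha(\Omega^\ext)=-\alpha^2+|\alpha|\min_\Sigma H+o(\alpha),\qquad
 \lambda_1^\alpha(\Omega)=-\alpha^2-|\alpha|\max_\Sigma H+o(\alpha)\,.
\]
In this limit Theorem~\ref{Thm.ext} reduces to $\min H\le(d-1)/R$. Under~(a), this is a consequence of the Heintze--Karcher inequality in the form of Ros~\cite{Ros}. Under~(c), it is the Euclidean case of the comparison theorems of Kasue~\cite{Kasue} and Savo~\cite{Savo}. Theorem~\ref{Thm.int} reduces to $\max H\ge(d-1)/R$. For $q=1$ this is close to Almgren's isoperimetric principle~\cite{Almgren}, and for $q=2$ to a sphere theorem of~\cite{BMM}. Our theorems may thus be read as extensions of these pointwise curvature comparisons to every finite coupling.

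The present method controls the geometry of the side of~$\Sigma$ opposite to the one carrying the Robin problem. It does not identify the maximiser of $\lambda_1^\alpha(\Omega)$ at fixed volume, and we make no claim about that problem.

\end{document}
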